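\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\ZZ}{\ensuremath{\mathbb{Z}}}
\newcommand{\RR}{\ensuremath{\mathbb{R}}}
\newcommand{\aaa}{\ensuremath{\mathbf{a}}}
\newcommand{\bb}{\ensuremath{\mathbf{b}}}
\newcommand{\cc}{\ensuremath{\mathbf{c}}}
\newcommand{\dd}{\ensuremath{\mathbf{d}}}
\newcommand{\cd}{\ensuremath{\mathbf{cd}}}
\newcommand{\sd}{\ensuremath{\mathcal{O}}}

\begin{document}

\title[The $\cd$-indices of Gorenstein* posets of rank $5$]{The $\cd$-indices of Gorenstein* posets of rank $5$ via vertex--facet incidences}
\author{Claude}
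\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short elementary proof of Murai and Nevo's characterization of the $\cd$-indices of Gorenstein* posets of rank $5$.
Necessity comes from counting non-incident vertex--facet pairs, and sufficiency from one explicit family of cell decompositions of the $3$-sphere.
The same count extends the characterization to regular CW decompositions of closed connected $3$-manifolds.
\end{abstract}

\maketitle

\section{Introduction}

The $\cd$-index \cite{BK} records the flag $f$-vector of a Gorenstein* poset without redundancy.
Its coefficients are non-negative \cite{Karu,Stanley-cd}, and they also obey non-linear constraints \cite{MN1,MY}.
In rank $5$, Murai and Nevo \cite{MN2} determined exactly which polynomials occur.
In this paper we give a short and elementary proof of their theorem.

We begin with the definitions.
Let $P$ be a finite graded poset of rank $n+1$, with rank function $r$, least element $\hat 0$ and greatest element $\hat 1$.
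The chains of $P-\{\hat 0,\hat 1\}$ form its \emph{order complex} $\sd(P)$.
For $S\subseteq\{1,\dots,n\}$, let $f_S$ count those chains whose set of ranks is $S$, and put
$$h_S=\sum_{T\subseteq S}(-1)^{|S|-|T|}f_T .$$
We abbreviate $f_{\{1,4\}}$ to $f_{14}$, and so on.
Let $u_S$ be the word of length $n$ in non-commuting letters $\aaa,\bb$ that has $\bb$ exactly in the positions of $S$.
Call $P$ \emph{Eulerian} if
\begin{itemize}
\item[(E)] each interval $[x,y]$ with $x<y$ has equally many elements of even rank and of odd rank.
\end{itemize}
In this case $\sum_S h_Su_S$ is a polynomial $\Phi_P(\cc,\dd)$ in $\cc=\aaa+\bb$ and $\dd=\aaa\bb+\bb\aaa$ \cite{BK}, the \emph{$\cd$-index} of $P$.

The poset $P$ is \emph{Gorenstein*} (over a fixed field) if the link of each face of $\sd(P)$, including the empty face, has the homology of a sphere of the same dimension as that link.
The order complex of an open interval $(x,y)$ is such a link, of dimension $r(y)-r(x)-2$.
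Its Euler characteristic gives (E) (see \cite[Sections 3.8 and 3.16]{EC1}), and its zeroth homology gives
\begin{itemize}
\item[(C)] the open interval $(x,y)$ is connected whenever $r(y)-r(x)\geq 3$.
\end{itemize}
We use no other property of Gorenstein* posets.
Face posets of regular CW-complexes will always have $\hat 0$ and $\hat 1$ adjoined.
The order complex of such a poset triangulates the complex \cite{Bj}, so the face poset of a regular CW-sphere is Gorenstein*.

\begin{theorem}[Murai--Nevo {\cite[Theorem 1.1]{MN2}}]\label{thm:main}
Let $\alpha_1,\alpha_2,\alpha_3,\alpha_{13}$ be non-negative integers.
A Gorenstein* poset $P$ of rank $5$ with
\begin{equation}\label{eq:cd}
\Phi_P(\cc,\dd)=\cc^4+\alpha_1\dd\cc^2+\alpha_2\cc\dd\cc+\alpha_3\cc^2\dd+\alpha_{13}\dd^2
\end{equation}
exists exactly in the following cases.
\begin{itemize}
\item[(i)] $\alpha_2=0$ and $\alpha_{13}=\alpha_1\alpha_3$.
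\item[(ii)] $\alpha_2=1$ and $\alpha_{13}=\alpha_1\alpha_3-(b_1c_1+b_2c_2+b_3c_3)$ for some $b_i,c_i\in\ZZ_{\geq0}$ with $b_1+b_2+b_3=\alpha_1$ and $c_1+c_2+c_3=\alpha_3$.
\item[(iii)] $\alpha_2\geq2$ and $\alpha_{13}\leq\alpha_1\alpha_3$.
\end{itemize}
In each case $P$ can be taken to be the face poset of a regular CW $3$-sphere.
\end{theorem}

The proof in \cite{MN2}, which is the only earlier one we know, takes two of its necessary conditions from \cite[Propositions 4.4 and 4.6]{MN1}.
There, the inequality $\alpha_{13}\leq\alpha_1\alpha_3$ is derived from Stanley's theorem on flag $h$-vectors of balanced Cohen--Macaulay complexes \cite[III, Theorem 4.6]{Green}, and the case $\alpha_2=0$ from the Ehrenborg--Karu theorem that the $\cd$-index increases under subdivision \cite{EK}.
For sufficiency, Murai and Nevo develop an inverse to Reading's zipping operation \cite{Reading}, show that it preserves the Gorenstein* property, and apply Reading's formula for the change in the $\cd$-index.
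They then give five constructions, three of them for case (iii).

None of these tools is needed here.
We read $\alpha_{13}$ from $f_{14}$, whereas \cite{MN2} reads it from $f_{23}$.
Then \emph{$\alpha_1\alpha_3-\alpha_{13}$ is the number of pairs of a vertex and a facet not containing it}.
This gives the inequality at once, and for $\alpha_2\leq1$ the pairs are easy to list, since the graph of $P$ has at most three cycles.
For sufficiency we describe one family of cell decompositions of $S^3$ directly, and count the vertices of its facets.

The spheres are described in Section \ref{sec:lenses}, and the proof of Theorem \ref{thm:main} is completed in Section \ref{sec:rank5}.
Section \ref{sec:manifolds} is a supplement, not used in that proof, on non-negativity and $3$-manifolds.

\section{Stacking lenses}\label{sec:lenses}

We cut a $2$-sphere into lunes and put a stack of lens-shaped $3$-cells on each lune.

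\begin{definition}\label{def:X}
Let $m\geq2$ and $p,q\in\ZZ_{\geq0}^m$, with indices read modulo $m$.
On the unit sphere $S^2\subset\RR^3$ draw $m$ meridians $M_1,\dots,M_m$ in cyclic order, and let $L_i$ be the open lune from $M_i$ to $M_{i+1}$.
Regard $\Theta=M_1\cup\dots\cup M_m$ as a graph whose vertices are the two poles together with $p_i$ interior points of each $M_i$.
Let $\varphi(x)$ be the distance from $x\in S^2$ to $\Theta$, and for real $s\geq0$ put
$$L_i(s)=\{(1+s\varphi(x))\,x: x\in L_i\}.$$
Define a continuous function $\rho$ on $S^2$ by $\rho=1+q_i\varphi$ on $\overline{L_i}$.
Let $X(p,q)$ be the partition of $S^3=\RR^3\cup\{\infty\}$ into the following cells:
\begin{itemize}
\item the vertices and open edges of $\Theta$;
\item the disks $L_i(k)$, for integers $0\leq k\leq q_i$;
\item the \emph{lenses} $\bigcup_{k-1<s<k}L_i(s)$, for integers $1\leq k\leq q_i$;
\item the open unit ball, and the \emph{exterior} $\{\lambda x: x\in S^2,\ \lambda>\rho(x)\}\cup\{\infty\}$.
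\end{itemize}
\end{definition}

\begin{lemma}\label{lem:regular}
$X(p,q)$ is a regular CW $3$-sphere.
\end{lemma}

\begin{proof}
Radial projection identifies the closure of $L_i(k)$ with the closed disk $\overline{L_i}$, and its boundary is $M_i\cup M_{i+1}$.
The closure of a lens is $\overline{L_i}\times[0,1]$ with each segment over the boundary of $\overline{L_i}$ collapsed to a point.
This is a $3$-ball, as one sees by slicing a round ball into vertical chords, and its boundary is $\overline{L_i(k-1)}\cup\overline{L_i(k)}$.
The map $\lambda x\mapsto\rho(x)x/\lambda$, $\infty\mapsto0$, identifies the closure of the exterior with the closed unit ball.
The boundaries of the unit ball and of the exterior are $\bigcup_i\overline{L_i(0)}$ and $\bigcup_i\overline{L_i(q_i)}$.
So every closed cell is a ball whose boundary is a union of cells of lower dimension.
\end{proof}

To find its $\cd$-index we use the following relations.

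\begin{lemma}\label{lem:flags}
If $P$ is an Eulerian poset of rank $5$ with $\cd$-index \eqref{eq:cd}, then
\begin{gather*}
f_1=\alpha_1+2,\qquad f_2=\alpha_1+\alpha_2+2,\qquad f_3=\alpha_2+\alpha_3+2,\qquad f_4=\alpha_3+2,\\
f_{14}=\alpha_{13}+2\alpha_1+2\alpha_3+4 .
\end{gather*}
\end{lemma}

\begin{proof}
Expanding \eqref{eq:cd} in $\aaa$ and $\bb$ gives
$h_1=1+\alpha_1$, $h_2=1+\alpha_1+\alpha_2$, $h_3=1+\alpha_2+\alpha_3$, $h_4=1+\alpha_3$ and $h_{14}=1+\alpha_1+\alpha_3+\alpha_{13}$.
Now use $f_i=1+h_i$ and $f_{14}=1+h_1+h_4+h_{14}$.
\end{proof}

\begin{proposition}\label{prop:X}
The face poset of $X(p,q)$ has $\cd$-index \eqref{eq:cd} with
$$\alpha_1=\sum_i p_i,\qquad \alpha_2=m-2,\qquad \alpha_3=\sum_i q_i,\qquad \alpha_{13}=\sum_i q_i(p_i+p_{i+1}).$$
\end{proposition}

\begin{proof}
There are $f_1=2+\sum p_i$ vertices, $f_2=m+\sum p_i$ edges and $f_4=2+\sum q_i$ cells of dimension $3$.
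The unit ball and the exterior are incident to all vertices, and a lens over $L_i$ is incident to $2+p_i+p_{i+1}$ of them.
Hence $f_{14}=2f_1+\sum q_i(2+p_i+p_{i+1})$, and the formulas follow from Lemma \ref{lem:flags}.
\end{proof}

\begin{example}
For $p=q=(1,1,0,0)$ the $\cd$-index is $\cc^4+2\dd\cc^2+2\cc\dd\cc+2\cc^2\dd+3\dd^2$.
Here $\alpha_1\alpha_3-\alpha_{13}=1$, and only one vertex and one $3$-cell fail to be incident: the interior vertex of $M_1$ and the lens over $L_2$.
\end{example}

\section{$\cd$-indices of Gorenstein* posets of rank $5$}\label{sec:rank5}

We now derive the necessary conditions and then prove Theorem \ref{thm:main}.

Let $P$ be a graded poset satisfying (E) and (C).
Call its elements of ranks $1$, $2$ and $3$ \emph{vertices}, \emph{edges} and \emph{$2$-faces}.
By (E), every interval of rank $2$ has exactly two middle elements.
So every edge has two distinct endpoints, and the vertices and edges $\leq x$ form a loopless graph $G_x$, possibly with parallel edges.
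Put $G=G_{\hat1}$.
A \emph{cycle} is a connected graph with all degrees equal to $2$; length $2$ is allowed.

\begin{lemma}\label{lem:graph}
The graph $G_x$ is connected for each $x\neq\hat0$, and it is a cycle if $x$ is a $2$-face.
\end{lemma}

\begin{proof}
Connectedness is clear for $r(x)\leq2$.
For $r(x)\geq3$, the graph $G_x$ is the union of the non-empty graphs $G_y$ with $\hat0<y<x$, which are connected by induction.
Comparable elements have nested graphs, so the union is connected by (C).
If $x$ is a $2$-face, each vertex $v<x$ has degree $2$ in $G_x$, since $[v,x]$ has two middle elements.
\end{proof}

From now on $P$ has rank $5$ and $\cd$-index \eqref{eq:cd}, and its elements of rank $4$ are called \emph{facets}.
Since $P$ is graded, $G$ and the graphs of the facets are unions of the cycles of their $2$-faces.
A \emph{missing pair} consists of a vertex $v$ and a facet $t$ with $v\not<t$.

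\begin{lemma}\label{lem:missing}
The number of missing pairs is $\alpha_1\alpha_3-\alpha_{13}$.
In particular, $\alpha_{13}\leq\alpha_1\alpha_3$.
\end{lemma}

\begin{proof}
The number is $f_1f_4-f_{14}$, which equals $\alpha_1\alpha_3-\alpha_{13}$ by Lemma \ref{lem:flags}.
\end{proof}

\begin{lemma}\label{lem:zero}
If $\alpha_2=0$, then $\alpha_{13}=\alpha_1\alpha_3$.
\end{lemma}

\begin{proof}
The connected graph $G$ has $f_2=f_1$ edges, so it contains only one cycle.
Both $G$ and the graph of any facet are unions of cycles, so they equal this cycle.
Thus there are no missing pairs.
\end{proof}

Recall that the \emph{cycle space} of a graph consists of the edge sets with all degrees even, added modulo $2$.
For a connected graph with $v$ vertices and $e$ edges it has dimension $e-v+1$.

\begin{lemma}\label{lem:one}
If $\alpha_2=1$, then condition {\rm(ii)} of Theorem \ref{thm:main} holds.
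\end{lemma}

\begin{proof}
The cycle space of $G$ has dimension $f_2-f_1+1=2$.
Consider a facet $t$ with $v$ vertices, $e$ edges and $d(t)$ two-dimensional faces.
Each edge of $t$ lies in exactly two $2$-faces of $t$, so $d(t)\geq2$.
By (E) we have $d(t)-1=e-v+1$, which is the dimension of the cycle space of $G_t\subseteq G$, so $d(t)\leq3$.
Each $2$-face lies in exactly two facets, so
$$\sum_t\,(d(t)-2)=2f_3-2f_4=2 .$$
Hence two facets have $d(t)=3$, and the other $\alpha_3$ facets have $d(t)=2$.

Let $t$ be either facet with $d(t)=3$, and let $Z_1,Z_2,Z_3$ be the cycles of its $2$-faces.
They are non-zero and sum to zero, so they are the three non-zero elements of the cycle space of $G$.
Thus they are all the cycles of $G$.
It follows that $G_t=G$, and that each edge of $G$ lies on exactly two of the $Z_i$.
If instead $d(t)=2$, then both $2$-faces of $t$ contain all its edges, so $G_t$ is one of the $Z_i$.

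Let $b_i$ be the number of vertices not on $Z_i$, and $c_i$ the number of facets with $G_t=Z_i$.
Then $c_1+c_2+c_3=\alpha_3$, and there are $b_1c_1+b_2c_2+b_3c_3$ missing pairs.
A cycle has as many vertices as edges, so $b_1+b_2+b_3=3f_1-2f_2=\alpha_1$.
Lemma \ref{lem:missing} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemmas \ref{lem:missing}, \ref{lem:zero} and \ref{lem:one} give the necessity.
For sufficiency put $m=\alpha_2+2$.
By Proposition \ref{prop:X}, we need $p,q\in\ZZ_{\geq0}^m$ with sums $\alpha_1$ and $\alpha_3$ such that $\sum q_i(p_i+p_{i+1})=\alpha_{13}$.

If $\alpha_{13}=\alpha_1\alpha_3$, take $p=(\alpha_1,0,\dots,0)$ and $q=(\alpha_3,0,\dots,0)$.
This includes case (i).

In case (ii), take $p=(b_1,b_2,b_3)$ and $q=(c_3,c_1,c_2)$.
The sum is then $\sum c_j(\alpha_1-b_j)=\alpha_{13}$.

What remains is $m\geq4$ and $\alpha_{13}<\alpha_1\alpha_3$.
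Write $\alpha_{13}=k\alpha_1+\ell$ with $0\leq\ell<\alpha_1$ and $0\leq k<\alpha_3$, and take
$$p=(\alpha_1-\ell,\ \ell,\ 0,\dots,0),\qquad q=(k,\ 1,\ \alpha_3-k-1,\ 0,\dots,0).$$
Since $p_3=p_4=0$, the sum is $k\alpha_1+\ell$.
\end{proof}

\begin{remark}
Several ingredients above have counterparts in the work of Murai and Nevo.
Face posets of the spheres $X(p,q)$, with $m=3$ and $m=4$, arise by unzipping in \cite[Section 3]{MN2}, where division with remainder is also used for case (iii).
The three cycles of Lemma \ref{lem:one} appear in \cite[Lemma 3.4]{MN2}.
They are obtained there by analyzing the shapes of $G$ and of the dual graph.
In rank $5$, the proof of \cite[Proposition 4.4]{MN1} reduces $\alpha_{13}\leq\alpha_1\alpha_3$ to $h_{14}\leq h_1h_4$, and Lemma \ref{lem:missing} amounts to noticing that this is just $f_{14}\leq f_1f_4$.
\end{remark}

\section{$\cd$-indices of $3$-manifolds}\label{sec:manifolds}

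Theorem \ref{thm:main} concerns polynomials with non-negative coefficients.
By Karu's theorem \cite{Karu}, no other polynomial is the $\cd$-index of a Gorenstein* poset.
In rank $5$ this too follows from counting vertex--facet incidences, and only (E) and (C) are needed.
The argument is in the spirit of Stanley's shellings \cite{Stanley-cd} and Lee's sweeps \cite{Lee}.
It uses the $st$-numbering of Lempel, Even and Cederbaum \cite{LEC}, whose standard construction we include.

\begin{proposition}\label{prop:nonneg}
A graded poset of rank $5$ satisfying {\rm(E)} and {\rm(C)} has a non-negative $\cd$-index.
\end{proposition}

\begin{proof}
We have $f_1,f_4\geq2$, and $f_2\geq f_1$ because $G$ is connected and contains a cycle.
So $\alpha_1,\alpha_2,\alpha_3\geq0$.
For a vertex $v$, Lemma \ref{lem:graph} applied to the poset $[v,\hat1]$ shows:
\begin{itemize}
\item[($*$)] if the edges at $v$ are split into two non-empty classes, then some $2$-face contains an edge from each class.
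\end{itemize}
It follows that $G-v$ is connected.
Otherwise, split the edges at $v$ according to whether they end in a fixed component of $G-v$.
The cycle given by ($*$), with $v$ removed, would join that component to another.

Call a linear order on a set $W$ of at least two vertices \emph{good} if every element other than the first and the last has both an earlier and a later neighbor.
Any order on two vertices is good.
Suppose that $W$ has a good order and omits some vertex.
Since $G$ is connected and has no cut vertex, a component of $G-W$ has two distinct neighbors $u,w\in W$, say with $u$ before $w$.
Join $u$ to $w$ by a path through that component, and insert its interior vertices, in order, immediately after $u$.
The result is a good order on a larger set.
Hence the set of all vertices has a good order, which we fix.

The number of pairs $v<t$, in which the vertex $v$ is neither the first nor the last vertex of the facet $t$, is $f_{14}-2f_4$.
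Let $v$ be neither the first nor the last vertex of $G$.
By ($*$), some $2$-face contains $v$, an earlier vertex and a later vertex, and the two facets above it give two such pairs.
Thus $f_{14}-2f_4\geq2(f_1-2)$, which by Lemma \ref{lem:flags} says that $\alpha_{13}\geq0$.
\end{proof}

\begin{corollary}
A polynomial \eqref{eq:cd} is the $\cd$-index of a regular CW decomposition of some closed connected $3$-manifold if and only if its coefficients are non-negative integers satisfying {\rm(i)}, {\rm(ii)} or {\rm(iii)} of Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
Let $P$ be the face poset of such a decomposition.
Then $\sd(P)$ is connected and has Euler characteristic $0$, and the links of its non-empty faces have the homology of spheres of the same dimensions.
So $P$ satisfies (E) and (C), and Proposition \ref{prop:nonneg} and Lemmas \ref{lem:missing}--\ref{lem:one} apply.
The converse is contained in Theorem \ref{thm:main}.
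\end{proof}

For manifolds of arbitrary dimension, non-negativity of the (suitably defined) $\cd$-index is proved for simplicial posets in \cite{JSV}, and under a partitionability hypothesis in \cite{CGS}.

\end{document}
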